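\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\sym}{sym}

\title{Near-Optimal Composable Coresets for Determinant Maximization\\ under Laminar Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
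We study composable coresets for maximizing the determinant of vectors in $\R^d$ over the bases of a matroid of rank $k$. Let $\ell=\min\{k,d\}$. Mahabadi and Vuong obtained the approximation factor $\ell^{2\ell}$, with size at most $k\ell$ for partition matroids and size $(k\ell)^k$ for laminar matroids.

For every laminar matroid we obtain size $k\ell^{1+o(1)}$ and factor $\ell^{(1+o(1))\ell}$. More generally, we determine the trade-off between the two parameters: for $\ell^{2+\varepsilon}\le t\le k\poly(\ell)$, the best factor achievable with size $k+t$ is $(\ell\max\{1,k\ell/t\})^{(1\pm o(1))\ell}$. The lower bound already holds for partition matroids. We also give polynomial-size coresets for strongly Rayleigh objectives under laminar constraints. Polynomial size is impossible for general matroids: for some binary matroids, every finite factor requires size $\ell^{\Omega(\log\ell/\log\log\ell)}$.
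\end{abstract}

\section{Introduction}

Determinant maximization is a standard model for selecting a diverse subset of a data set. Given $v_1,\dots,v_n\in\R^d$ and a number $k$, put $\ell=\min\{k,d\}$ and
\[
\phi(S)=\det\nolimits_\ell\Big(\sum_{e\in S}v_ev_e^\top\Big)=\sum_{W\in\binom S\ell}\nu(W).
\]
Here $\det_\ell$ is the sum of the principal $\ell\times\ell$ minors, and $\nu(W)$ is the squared volume spanned by the vectors indexed by $W$. Under a matroid constraint $\M$ of rank $k$, the goal is to maximize $\phi$ over the bases of $\M$. We write $\OPT(V)$ for the largest value of a basis contained in $V\subseteq[n]$, or $0$ if there is none.

\textbf{Composable coresets.} A coreset map $c$ sees the matroid and the vectors of one data set $V$, and returns $c(V)\subseteq V$. It is \emph{$\alpha$-composable} \cite{IMMM} if
\[
\OPT\big(V^{(1)}\cup\dots\cup V^{(m)}\big)\le\alpha\cdot\OPT\big(c(V^{(1)})\cup\dots\cup c(V^{(m)})\big)
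\]
for every collection of data sets. Its \emph{size} is $\max_V|c(V)|$.

\textbf{Prior work.} Under a cardinality constraint with $k\le d$, Indyk et al.\ \cite{IMOR} achieve the factor $\tilde O(k)^k$, and show that polynomial size forces the factor $k^{(1-o(1))k}$. Local search achieves $O(k)^{2k}$ \cite{MIOR} and extends to strongly Rayleigh objectives \cite{AV}.

The closest work is that of Mahabadi and Vuong \cite{MV}, whose bounds for partition and laminar matroids appear in Table~\ref{tab}. They also show that a finite factor can require size $k+\ell(\ell-1)$. For the related problem of intersecting an arbitrary matroid with a laminar one under linear weights, Huang et al.\ \cite{HKKT} give kernels of size $k^{O(\log k)}$. The offline determinant problem now has $\ee^{O(d)}$-approximations under every matroid \cite{BLSX,Lad}.

\subsection{Our Results}

Throughout, $o(1)$ refers to $\ell\to\infty$, uniformly in the other parameters.

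\begin{theorem}\label{thm:main}
There is $\omega=\exp(O(\log^{5/6}(2\ell)))=\ell^{o(1)}$ with the following property. For every laminar matroid of rank $k$ and every integer $r$ with $\ell\le r\le k$, determinant maximization has an $(\omega k\ell/r)^\ell$-composable coreset of size $k+\omega r\ell$.

With $\omega$ replaced by $\omega\log^{O(1)}n$, the coreset can be computed with high probability in $n\cdot\poly(k,d,\log n)$ arithmetic operations.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
&constraint&size&approximation&\\\hline
$k\le d$&partition, $s$ parts&$sk$&$k^{2k}$&\cite{MV}\\
$k\le d$&laminar&$k^{2k}$&$k^{2k}$&\cite{MV}\\
$k\le d$&laminar&$k^{2+o(1)}$&$k^{(1+o(1))k}$&this work\\\hline
$k\ge d$&partition&$kd$&$d^{2d}$&\cite{MV}\\
$k\ge d$&laminar&$(kd)^k$&$d^{2d}$&\cite{MV}\\
$k\ge d$&laminar&$kd^{1+o(1)}$&$d^{(1+o(1))d}$&this work\\
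$k\ge d$&laminar&$(1+o(1))k+d^{2+o(1)}$&$d^{(2+o(1))d}$&this work\\\hline
\end{tabular}
\caption{Earlier bounds and three cases of Theorem~\ref{thm:main}. Partition matroids are laminar.}\label{tab}
\end{table}

Mahabadi and Vuong also allow any strongly Rayleigh $\nu$ in the definition of $\phi$, again with size $(k\ell)^k$ and factor $\ell^{2\ell}$. We improve both bounds. Below, $\tilde O$ hides powers of $\log(2\ell)$.

\begin{theorem}\label{thm:SR}
Let $\nu:\binom{[n]}\ell\to\R_{\ge0}$ be strongly Rayleigh and let $\ell\le r\le k$. Under every laminar matroid of rank $k$, the function $\phi$ has an $\tilde O(k\ell/r)^\ell$-composable coreset of size $k+\tilde O(r\ell+\ell^3)$.
\end{theorem}

\paragraph{Lower bounds.} The trade-off in Theorem~\ref{thm:main} is optimal up to the $o(1)$ terms, and it does not extend to all matroids.

\begin{theorem}\label{thm:lower}
Fix a constant $C$ and let $\ell^2\le t\le k\ell^C$. For some partition matroid of rank $k$, every composable coreset of size $k+t$ has factor at least $(\ell\max\{1,k\ell/t\})^{(1-o(1))\ell}$.
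\end{theorem}

\begin{theorem}\label{thm:binary}
For all sufficiently large $k$ and $d$, there is a binary matroid of rank $k$ for which every composable coreset with a finite factor has size $\ell^{\Omega(\log\ell/\log\log\ell)}$.
\end{theorem}

For $t\ge\ell^{2+\varepsilon}$ with fixed $\varepsilon>0$, Theorem~\ref{thm:main} with $r=\min\{k,\lfloor t/(\omega\ell)\rfloor\}$ matches Theorem~\ref{thm:lower}. For $t<\ell^2-\ell$ no finite factor is possible \cite{MV}. We do not settle the range in between, or whether $\omega$ can be a constant.

\subsection{Overview of the Techniques}

\textbf{Duality.} The analysis in \cite{MV} exchanges one element at a time and loses $\ell^2$ per exchange. We instead use a dual solution of the relaxation of Madan et al.\ \cite{MNST}. The task becomes to preserve the weights of a greedy basis, for every weight function given by squared directional heights. It is enough to lose $\ell^{1+o(1)}$ per element on geometric average.

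\textbf{Greedy construction.} We add an element whenever it is much heavier than all chosen elements outside some flat. As for spectral spanners \cite{IMOR}, a dimension argument bounds the number of steps. We apply it to tensor products of the input vectors with vectors that model the matroid, an idea from the theory of representative sets \cite{Lov,KW}.

\textbf{Amortization.} A random representation of the matroid handles every flat, but with a large loss. A potential argument shows that most elements of a greedy basis only encounter flats of a restricted shape. Random colorings handle these flats with loss $\ell^{1+o(1)}$.

\section{Preliminaries}

\subsection{Laminar Matroids}

We delete loops, and add $[n]$ and all singletons to the laminar family. Its members are called \emph{nodes}, and they form a tree. We may assume that the capacity $k_A$ of a node $A$ equals its rank. The truncation $\M_r$ of $\M$ to rank $r$ is laminar, with capacities $\min\{k_A,r\}$. We write $e\vee G$ for the smallest node containing the element $e$ and the node $G$.

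The \emph{components} of a flat $H$ are the maximal nodes contained in $H$. If the node $A$ is not properly contained in a component, then
\begin{equation}\label{eq:flat}
\rk(H\cap A)=\sum_{\text{components }G\subseteq A}k_G .
\end{equation}
Indeed, $\rk(H\cap A)$ is the minimum of $k_A$ and the sum of $\rk(H\cap A')$ over the children $A'$ of $A$. It is less than $k_A$ unless $A\subseteq H$, so \eqref{eq:flat} follows by induction. Also, if $I$ is independent in the contraction by $H$, then
\begin{equation}\label{eq:room}
|I\cap A|+\rk(H\cap A)\le k_A .
\end{equation}

\subsection{Height Functions and Duality}

Let $g(y)=\sum_W\nu(W)\prod_{e\in W}y_e$. The function $\nu$ is \emph{strongly Rayleigh} if $g$ is real stable, which holds for determinants \cite{BBL}.

A \emph{height function} is a nonnegative linear combination of the functions $e\mapsto\nu(T+e)$ with $|T|=\ell-1$, where $\nu(T+e)=0$ if $e\in T$. For determinants we allow more: all nonnegative combinations of the functions $e\mapsto\dist(v_e,T)^2$, where $T\subseteq\R^d$ is a subspace of dimension $\ell-1$. This class is known without seeing the other data sets.

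Write $y^q=\prod_ey_e^{q_e}$ and $\cp_q(f)=\inf_{y>0}f(y)/y^q$. We use the following facts on homogeneous completely log-concave polynomials \cite{AOV,BH}. They include homogeneous real stable polynomials with nonnegative coefficients and basis polynomials of matroids. They are closed under products, nonnegative linear substitutions, and derivatives in nonnegative directions. In two variables, their coefficients are ultra log-concave. Finally, if $f(y,z)$ is such a polynomial and is multiaffine, then for $q\in[0,1]^n$ we have \cite[Section 7]{AOV}
\begin{equation}\label{eq:AOV}
\prod_e(\partial_{y_e}+\partial_{z_e})f\,\Big|_{y=z=0}\ \ge\ (q/\ee^2)^q\cp_{(q,1-q)}(f).
\end{equation}

Let $\sym_\ell$ be the elementary symmetric polynomial of degree $\ell$, and let $w_S=(w(e))_{e\in S}$. The next lemma is a dual form of the statement that the relaxation of \cite{MNST} has gap $\ee^{O(\ell)}$. For determinants with $k\ge d$, such a gap bound is due to Laddha \cite{Lad}; see also \cite{BLSX}. We give a proof in the generality that we need.

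\begin{lemma}\label{lem:dual}
Let $\U$ span a matroid of rank at least $\ell$, let $\phi(\U)>0$, and let $\zeta>\OPT(\U)$. There is a height function $w$ such that $\phi(S)\le\sym_\ell(w_S)$ for all $S\subseteq[n]$, and $\sym_\ell(w_B)\le\ee^{4\ell}\zeta$ for all bases $B\subseteq\U$.
\end{lemma}

\begin{proof}
Restrict the matroid and $g$ to $\U$. Let $P$ and $P_\ell$ be the base polytopes of the matroid and of its truncation to rank $\ell$. We first show that
\begin{equation}\label{eq:gap}
x^q\cp_q(g)\le\ee^{3\ell}\OPT(\U)\qquad(x\in P,\ q\in P_\ell).
\end{equation}
We may assume that $x$ maximizes $x^q$. Then $x\ge q$. To see this, take $x'\in P$ with $x'\ge q$. If $x_e<q_e$, the exchange property of $P$ lets us move mass to $e$ from some $e'$ with $x_{e'}>x'_{e'}\ge q_{e'}$, and this increases $x^q$.

Let $f$ be the basis polynomial, let $\lambda>0$ be a vector, and multiply vectors coordinatewise. The polynomial $h(y)=\sum_B\lambda^B\sym_\ell(y_B)$ is a multiple of an iterated derivative of $f(\lambda y)$ in direction $\one$, so it is completely log-concave. Applying \eqref{eq:AOV} to $h(y)\cdot z^{\one}g(1/z)$ gives
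\[
f(\lambda)\OPT(\U)\ge\sum_B\lambda^B\phi(B)\ge\ee^{-2\ell}q^q\cp_q(h)\cp_q(g).
\]
For $y>0$ write $f(\lambda+t\lambda y)=\sum_jc_jt^j$, so that $c_\ell=h(y)$. The sequence $j!c_j$ is log-concave. Hence for some $t>0$ the sequence $j!c_j(t/\ell)^j$ is largest at $j=\ell$, and then $\sum_jc_jt^j\le\ee^\ell c_\ell t^\ell$. Since $q\le x$, the weighted AM--GM inequality gives $(1+ty)^x\ge(txy/q)^q$. Therefore
\[
\cp_q(h)\ge\ee^{-\ell}\cp_x(f)\,\lambda^x(x/q)^q .
\]
Letting $f(\lambda)/\lambda^x$ tend to $\cp_x(f)\ge1$ proves \eqref{eq:gap}.

The function $g(x\ee^z)\ee^{-\langle q,z\rangle}$ is log-concave in $(x,q)$ and convex in $z$, and its infimum over $z$ is $x^q\cp_q(g)$. By Sion's minimax theorem, some $z$ makes it at most $\ee^{3\ell}\zeta$ on all of $P\times P_\ell$. By homogeneity we may shift $z$ so that $\min_{q\in P_\ell}\langle q,z\rangle=0$.

Choose $x\in P$ maximizing $g(x\ee^z)$, and let $y=x\ee^z$, extended by zero to $[n]$. Then $0<g(y)\le\ee^{3\ell}\zeta$. For $e\in[n]$ let $u(e)=\partial_eg(y)/g(y)$, which is a height function. Optimality of $x$ gives $\sum_{e\in B}\ee^{z_e}u(e)\le\ell$ for each basis $B\subseteq\U$. Hence
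\[
\sym_\ell(u_B)\le\sym_\ell((\ee^zu)_B)\le\ell^\ell/\ell!\le\ee^\ell .
\]
Negative correlation of strongly Rayleigh measures \cite{BBL} gives $\nu(W)\le g(y)\prod_{e\in W}u(e)$ for all $W$, first for positive $y$ and then by continuity. So $w=g(y)^{1/\ell}u$ has both properties.
\end{proof}

\section{Sketches of Laminar Matroids}\label{sec:sketch}

We assume that $\ell$ is at least a large constant $\ell_0$. For smaller $\ell$, the proofs apply with the parameters of $\ell_0$. Let $s=\ell^3$ for the existence statements and $s=\max\{n,\ell^3\}$ for the algorithm. Put
\begin{gather*}
L=\log\ell,\qquad\delta=L^{-1/6},\qquad\xi=\delta^2/(8L),\qquad J=\lfloor\log_2s\rfloor,\qquad\eta=1/(2J^2),\\
\kappa=\lceil\log^4s\rceil,\qquad\alpha=\ell\kappa,\qquad\Lambda_0=2\ell^{16/\delta},\qquad\Lambda=\ell^2\alpha\Lambda_0 .
\end{gather*}
From now on, $\omega$ stands for any quantity bounded by $\exp(O(L^{5/6}))\log^{O(1)}s$.

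\begin{definition}[Queries]
A \emph{query} is a triple $(e,H,H^+)$, with $e\notin H$ and $H\subseteq H^+$, of one of three kinds.
\begin{itemize}
\item \emph{Plain:} $H=H^+$ is a flat of $\M_\ell$.
\item \emph{Sparse:} $H^+=[n]$, $H$ is a flat of $\M_r$, and in $\M_r$ we have $\rk(H\cap A)\le\eta k_A$ for all nodes $A\ni e$.
\item \emph{Tame:} $H$ and $H^+$ are flats of $\M_\ell$, and $e$ lies in a component $F$ of $H^+$. Let $G_0$ be a component of $H$ inside $F$ of largest capacity, with ties broken by a fixed rule. If there is none, let $G_0=\emptyset$ and $k_{G_0}=0$. Let $\G$ consist of the other components of $H$ inside $F$, and let $\beta_0=k_F-k_{G_0}$. With the capacities of $\M_\ell$, we require:
\begin{enumerate}
\item[(T1)] $\sum_{G\in\G,\,G\subseteq A}k_G\le(1-\xi)k_A$ for all nodes $A$ with $e\in A\subseteq F$;
\item[(T2)] $G_0=\emptyset$ or $k_{e\vee G_0}\ge k_{G_0}+\xi\beta_0$;
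\item[(T3)] $\sum_{G\in\G}(k_G/k_{e\vee G})^{1+\delta}\le6L^{3/4}$.
\end{enumerate}
\end{itemize}
\end{definition}

\begin{definition}[Sketches]
A \emph{sketch} of $X\subseteq[n]$ of dimension $D$ partitions a subset $X'\subseteq X$ into \emph{clusters} of size at most $s$. It also assigns to each $f\in X$ a vector $x_f\in\R^D$, constant on clusters and zero outside $X'$. It \emph{isolates} $(e,H,H^+)$ if $e$ lies in a cluster $C$ disjoint from $H$, and some $b\in\R^D$ satisfies
\[
\langle b,x_e\rangle=1,\qquad\langle b,x_f\rangle=0\ \text{ for }f\in(X\cap H^+)\setminus C,\qquad\langle b,x_f\rangle^2\le\Lambda_0\ \text{ for }f\in X.
\]
\end{definition}

The rest of this section proves the following proposition.

\begin{proposition}\label{prop:sketch}
For each kind of query there is a random sketch of $X$, of dimension at most $D$, that isolates any given query of that kind with $e\in X$ with probability at least $p$. For sparse queries, $D=Jr+2|X|/s$ and $p=1/2$. For plain and tame queries, provided $|X|\le s$, we have $D\le\min\{\ell^2,\omega\ell\}$ and $p=1/\omega$.
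\end{proposition}

\subsection{Sparse Queries}

We use a randomized form of merge-and-reduce. Each element of $X$ starts as a \emph{bundle} of size $1$ at its leaf. Process the nodes from the bottom up. A node $A$ receives the live bundles of its children. For $j=0,\dots,J-1$ in turn, if it holds more than $k_A$ bundles of size $2^j$, it merges them in pairs along a uniformly random maximum matching. A bundle of size $2^J$ retires.

Each node $A$ passes on at most $Jk_A$ live bundles. So at the end there are at most $Jr+2|X|/s$ bundles, live or retired. These are the clusters, and they receive distinct standard basis vectors.

Fix a sparse query. Once a component $G$ of $H$ has been processed, at most $Jk_G$ live bundles meet it. By \eqref{eq:flat}, at most $J\eta k_A$ live bundles at a node $A\ni e$ meet $H$. The bundle of $e$ is merged at most $J$ times. Each time, its partner is uniform among at least $k_A$ bundles at the current node $A$. So the cluster of $e$ meets $H$ with probability at most $J^2\eta=1/2$. Otherwise $b=x_e$ shows that the query is isolated.

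\subsection{Plain Queries}

\begin{lemma}\label{lem:rep}
The elements of a laminar matroid of rank at most $R$ can be assigned random unit vectors $x_f$, in dimension at most $6R^{1+\delta}$, such that for every flat $H$ and every $e\notin H$,
\[
\E\big[\dist(x_e,\operatorname{span}\{x_f:f\in H\})^{-2}\big]\le R^{8/\delta}.
\]
\end{lemma}

\begin{proof}
Give each node $A$ a Euclidean space of dimension $\lfloor6k_A^{1+\delta}\rfloor$. Embed it in the space of its parent by an independent, uniformly random isometry. Let $x_f$ be the image at the root of a fixed unit vector at the leaf $f$.

Let $\{e\}=A_0\subset A_1\subset\cdots$ be the nodes containing $e$, and put
\[
m_i=1+\rk(H\cap A_i)\le k_{A_i},\qquad c_i=m_i-m_{i-1},\qquad\sigma_i=m_i^{1+\delta}-\sum_{1\le j\le i}c_j^{1+\delta}.
\]
We have $\sigma_0=1$. Since $(m+c)^{1+\delta}-m^{1+\delta}-c^{1+\delta}$ increases in both arguments,
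\begin{equation}\label{eq:slack}
\sigma_i-\sigma_{i-1}\ge\delta\min\{m_{i-1},c_i\}^{1+\delta}.
\end{equation}

In the space of $A_i$, let $N'$ and $N''$ be the codimensions of the spans of $H\cap A_{i-1}$ and $H\cap A_i$. By \eqref{eq:flat} and superadditivity of $x^{1+\delta}$, we have $N'-N''\le6c_i^{1+\delta}$ and $N''\ge6\sigma_i-1$. Condition on all embeddings strictly below $A_i$, revealing that of $A_{i-1}$ only on the first span. The residual of $e$ with respect to that span has a uniform direction in $N'$ dimensions. Passing to the second span therefore multiplies its inverse squared length by a factor of expectation
\[
\frac{N'-2}{N''-2}\le1+\frac{2c_i^{1+\delta}}{\sigma_i}.
\]
If $c_i\le m_{i-1}$, then by \eqref{eq:slack} this is at most $(\sigma_i/\sigma_{i-1})^{2/\delta}$. Otherwise it is at most $(3/\delta)(m_i/m_{i-1})^2$, and this case occurs at most $\log_2R$ times. The product is at most $R^{4/\delta+2+\log_2(3/\delta)}\le R^{8/\delta}$.
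\end{proof}

Suppose $R\le\ell^2$, and let $b$ be the residual of $x_e$ divided by its squared length. Then $\langle b,x_e\rangle=1$, and $b$ is orthogonal to the vectors of $H$. By Markov's inequality, $\|b\|^2\le\Lambda_0$ with probability at least $1/2$. Applied to $\M_\ell$ with singleton clusters, this proves Proposition~\ref{prop:sketch} for plain queries.

\subsection{Tame Queries}

All capacities here are those of $\M_\ell$. We fix a tame query for the analysis, but the construction does not depend on it. Step 1 separates $e$ from $G_0$, Step 2 separates it from the rest of $H$, and Step 3 assigns the vectors.

\paragraph{Step 1: pieces.} Choose uniformly and independently an integer $j\in[0,J]$, powers of two $\beta,K\in[1,2\ell]$, and one of three modes.

Call $A$ a \emph{spine node} if $2^j\le|A\cap X|<2^{j+1}$, and call the maximal spine nodes \emph{tops}. The tops are disjoint. A top cannot contain two disjoint spine nodes, so its spine nodes form a chain. For $f$ in a top, let $\hat f$ be the smallest spine node containing $f$, and let $h(f)=k_{\hat f}$.

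Put $\lambda=\xi\beta/4$. Place \emph{windows} of length $\lambda$ on the real line, with period $3\beta$ and a uniformly random shift. A \emph{segment} is a nonempty set consisting of all $f\in X$ in a given top with $h(f)$ in a given window. The mode determines $X'$:
\begin{enumerate}
\item Each top is marked independently with probability $1/2$, and $X'$ consists of the elements of $X$ in no marked top.
\item $X'$ is the union of the highest segment of each top.
\item $X'$ is the union of all the other segments.
\end{enumerate}
We partition $X'$ into \emph{pieces}, each with an \emph{anchor} node. In modes 1 and 2, the anchors are the maximal nodes of capacity at most $K$, and the pieces are their intersections with $X'$. In mode 3, the pieces are the segments, the anchor of a piece is the smallest $\hat f$ over its elements $f$, and we reset $K=2\beta$.

We claim that with probability $1/\log^{O(1)}s$, the element $e$ lies in a piece $P$ and one of the following holds.
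\begin{enumerate}
\item[(A)] The mode is 1 or 2, $K/2<k_F\le K$, and $X'\cap G_0=\emptyset$.
\item[(B)] The mode is 3, $\beta/2<\beta_0\le\beta$, $P\cap G_0=\emptyset$, and $X'\cap F\subseteq G_0\cup P$. The anchor of $P$ lies between the nodes $G_0$ and $F$, and $k_{G_0}+\lambda\le h(f)\le k_F+\lambda$ for all $f\in P$.
\end{enumerate}
Each choice specified below has probability $1/\log^{O(1)}s$. Choose $K$ and $\beta$ in the stated ranges. If $X\cap G_0=\emptyset$, then mode 1 gives (A) with probability at least $1/2$. Otherwise choose $j$ so that $G_0$ is a spine node, and let $T$ be its top. If $e\notin T$, then mode 1 gives (A) with probability at least $1/4$.

If $e\in T$, then $\hat e=e\vee G_0\subseteq F$. By (T2),
\[
k_{G_0}+2\lambda<h(e)\le k_F\le k_{G_0}+\beta .
\]
With probability $\xi/12$, the element $e$ lies in a segment $P$. Its elements satisfy the bounds on $h$ in (B), so they lie outside $G_0$. Elements $f$ of lower segments of $T$ have $h(f)<k_{G_0}$, so they lie in $G_0$. If $P$ is the highest segment of $T$, then mode 2 gives (A). Otherwise there are higher segments, and their elements $f$ have $h(f)>k_F$. Thus $F\subsetneq\hat f$, so $F$ is a spine node and $f\notin F$. Now mode 3 gives (B). This proves the claim.

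\paragraph{Step 2: clusters.} Let $\gamma(x)=x\lceil x^\delta\rceil$. Give each node $A$ a palette of $\gamma(\min\{k_A,K\})$ colors, and map it into the palette of its parent by an independent, uniformly random injection. A leaf has one color, so each element acquires a color at the root. A cluster consists of the elements of one piece that have one color.

Let $\hat F$ be the anchor of $P$ in case (A). In case (B), let it be the largest of $F$ and the nodes $\hat f$ with $f\in P$. Let $\G'$ consist of the components of $H^+$ inside $\hat F$ other than $F$. Then $\G\cup\G'$ covers $H\cap P$.

Let $\{e\}=A_0\subset A_1\subset\dots\subset\hat F$ be the path from $e$, and condition on all injections off this path. The successive colors of $e$ along the path are uniform and independent. So the cluster of $e$ avoids $H$ with probability at least $\prod_i(1-p_i)$, where
\[
p_i=\sum_{G\in\G\cup\G':\ e\vee G=A_i}\frac{\gamma(\min\{k_G,K\})}{\gamma(\min\{k_{A_i},K\})}.
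\]
For $c\le x$, the ratio $\gamma(c)/\gamma(x)$ is at most both $c/x$ and $2(c/x)^{1+\delta}$. There are three ranges of $i$.
\begin{itemize}
\item $A_i\subseteq F$ and $k_{A_i}\le K$. Each $p_i$ is at most $1-\xi$ by (T1), and their sum is at most $12L^{3/4}$ by (T3).
\item $A_i\subseteq F$ and $k_{A_i}>K$. This occurs only in case (B), and the sum is at most $\beta_0/K\le1/2$.
\item $A_i\supsetneq F$. The members of $\G'$ inside $A_i$ have total capacity at most $k_{A_i}-k_F$. In case (A), $k_{\hat F}<2k_F$, so each $p_i$ is at most $1/2$ and the sum is at most $1$. In case (B), the sum is at most $\lambda/\beta_0\le1/2$.
\end{itemize}
By concavity, $1-x\ge\xi^{2x}$ on $[0,1-\xi]$. So the cluster of $e$ avoids $H$ with probability at least $\xi^{O(L^{3/4})}\ge1/\omega$.

\paragraph{Step 3: vectors.} Put $Q_0=\lceil\ell^\delta\rceil$ and $Q=\lceil17Q_0/\xi\rceil$. We define a laminar matroid $\M'$ on the clusters. For each node $A$, the set $A'$ of clusters whose piece has its anchor inside $A$ gets capacity $Qk_A$. Write $\chi(S)$ for the set of clusters meeting $S$.

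Every node $G$ either meets at most one piece, in which case $|\chi(G)|\le Q_0k_G$, or satisfies $\chi(G)\subseteq G'$. In modes 1 and 2 this is clear. In mode 3, if $G$ lies inside a top and is not a spine node, then all its elements have the same $\hat f$, and the first alternative holds. Otherwise $\hat f\subseteq G$ for all $f\in G\cap X'$, and the second holds. Hence always $\rk_{\M'}\chi(G)\le Qk_G$.

Let $C$ be the cluster of $e$ and let $Y=\chi(H^+)\setminus\{C\}$. We claim that $Y$ does not span $C$ in $\M'$. It suffices to prove $\rk_{\M'}(Y\cap A')<Qk_A$ for each node $A$ containing the anchor of $P$.

In case (A), $Y\cap A'$ is covered by the sets $\chi(G)\setminus\{C\}$, where $G$ ranges over the components of $H^+$ inside $A$. Their capacities sum to at most $k_A$. One of them is $F$, which meets only one piece and so contributes less than $Qk_F$. This gives the bound.

In case (B), suppose a piece has its anchor inside $A$ but is not contained in $A$. Then $A$ is a spine node of its top and $k_A$ lies in its window, so there is at most one such piece. This piece and $P$ together have at most $2Q_0K<Q\lambda$ clusters. The rest of $Y\cap A'$ is covered by $\chi(G_0)$ and by the sets $\chi(G)$ for the components $G\ne F$ of $H^+$ inside $A$. These nodes have total capacity $k_{G_0}$ if $A\subseteq F$, and at most $k_A-k_F+k_{G_0}$ otherwise. Both are at most $k_A-\lambda$, which proves the claim.

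Finally, apply Lemma~\ref{lem:rep} to $\M'$ with $R=Q\ell\le\ell^2$, and give each element the vector of its cluster. The dimension is at most $6(Q\ell)^{1+\delta}\le\min\{\ell^2,\omega\ell\}$. By the claim, a suitable $b$ exists with probability at least $1/2$. This completes the proof of Proposition~\ref{prop:sketch}. \qed

\section{Composable Coresets for Laminar Matroids}

\subsection{The Construction}

\begin{definition}
Let $U\subseteq V$ and $e\in V$. The set $U$ \emph{violates} the query $(e,H,H^+)$ if some height function $w$ satisfies
\[
w(e)=1,\qquad w\le\Lambda\text{ on }V\setminus H,\qquad w\le1/\alpha\text{ on }U\setminus H,\qquad w\le1/\Lambda\text{ on }U\setminus H^+ .
\]
\end{definition}

In this situation $e\notin U$, and every subset of $U$ also violates the query.

\begin{lemma}\label{lem:size}
For determinants, every $V$ has a subset of size at most $\omega r\ell$ that violates no query. If $s\ge n$, it can be found with high probability in $n\cdot\poly(k,d,\log n)$ operations.
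\end{lemma}

\begin{proof}
We treat each kind of query separately and take the union. The count uses a determinant potential, as in online row sampling \cite{CMP}.

A \emph{voter} for $X\subseteq V$ consists of a sketch from Proposition~\ref{prop:sketch}, an independent standard Gaussian matrix $\Pi\in\R^{\ell\times d}$, and a list $R$, initially empty. Put
\[
z_f=\Pi v_f\otimes x_f,\qquad\Gamma=s\Lambda^2,\qquad\Sigma_R=\Gamma^{-1}\sum_{f\in X}z_fz_f^\top+\sum_{f\in R}z_fz_f^\top .
\]
Inverses and determinants are taken on the span of the $z_f$. The voter \emph{approves} $e\notin R$ if $z_e^\top\Sigma_R^{-1}z_e\ge\tau:=1/(24\log^2s)$. Only approved elements are ever appended to $R$.

\emph{Lists are short.} If the vectors of a sublist $R'$ span $D'$ dimensions, then
\[
(1+\tau)^{|R'|}\le\det\Sigma_{R'}/\det\Sigma_\emptyset\le(1+\Gamma)^{D'}.
\]
The first inequality follows from the matrix determinant lemma, because omitting earlier elements only increases $\Sigma_R^{-1}$. The second holds because $\Sigma_{R'}-\Sigma_\emptyset\preceq\Gamma\Sigma_\emptyset$ has rank $D'$. Since $\log\Gamma=O(\log^{7/6}s)$, we get $|R'|\le\kappa D'$. Thus $|R|\le\alpha D$, and $R$ has at most $\alpha$ elements in any cluster.

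\emph{Violations are approved.} Fix $U$, a violated query with $e\in X$, and its height function $w=\sum_T\lambda_T\dist(\cdot,T)^2$. We show that with probability at least $p/2$, the voter approves $e$ for every list $R\subseteq U$ that it can hold.

Suppose the sketch isolates the query. Let $Z=\{f:\langle b,x_f\rangle\ne0\}$, so $|Z|\le s$ and $Z\cap H=\emptyset$. For each $T$ choose a unit vector $a_T\perp\Pi T$ that depends only on $\Pi|_T$. Then $\langle a_T,\Pi v\rangle$ is a centered Gaussian of variance $\dist(v,T)^2$. Put $\tilde w(f)=\sum_T\lambda_T\langle a_T,\Pi v_f\rangle^2$, which vanishes when $w(f)=0$. Otherwise $\tilde w(f)/w(f)$ is a convex combination of squared standard Gaussians, so Jensen's inequality gives
\[
\E\exp\big(\tilde w(f)/(4w(f))\big)\le\sqrt2,\qquad\E\,\tilde w(e)^{-1/4}\le2 .
\]
So with probability at least $1/2$, we have $\tilde w(e)\ge1/\log s$ and $\tilde w\le8w\log s$ on $Z$.

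Let $N=(\sum_T\lambda_Ta_Ta_T^\top)\otimes bb^\top\succeq0$. On this event $z_e^\top Nz_e\ge1/\log s$, and
\[
\operatorname{tr}(N\Sigma_R)\le8\log s\,\Big(\frac{s\Lambda_0\Lambda}\Gamma+\frac{|R\cap C|}\alpha+\frac{|R\setminus H^+|\Lambda_0}\Lambda\Big)\le24\log s .
\]
Here $R\setminus H^+$ is empty for sparse queries and has size at most $\alpha\ell^2$ otherwise. Since $z_ez_e^\top\preceq(z_e^\top\Sigma_R^{-1}z_e)\Sigma_R$, the voter approves $e$.

\emph{Existence ($s=\ell^3$).} Start with $U=\emptyset$. While some query is violated, add its element to $U$. Let $X$ be an initial part of this sequence, with $|X|\le s$ for plain and tame queries. Draw one voter for $X$, present $X$ in order, and append every approved element. Taking expectations gives $p|X|/2\le\alpha D$. For plain and tame queries, this gives $|X|\le\omega\ell^2<s$, so the process stops within $\omega\ell^2$ steps. For sparse queries it gives $|X|\le4\alpha(Jr+2|X|/s)$, so $|X|\le8\alpha Jr$.

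\emph{Algorithm ($s\ge n$).} Draw $m$ independent voters for $X=V$, and scan $V$ once. If at least $pm/4$ voters approve $e$, add $e$ to $U$ and to their lists. The bound on the lists gives $|U|\le u:=4\alpha D/p\le\omega r\ell$.

There are $n^{O(k+u)}$ pairs consisting of a query and a set of size at most $u$ that violates it. Fix one height function for each pair, and take $m=O((k+u)p^{-1}\log n)$. By a Chernoff bound, with high probability the approval event above holds for at least $pm/4$ voters for every pair. If the final $U$ violated a query, its element would then have been added when it was scanned, a contradiction. Each voter is built and maintained in $n\cdot\poly(k,d,\log n)$ operations.
\end{proof}

The coreset $c(V)$ is the set from Lemma~\ref{lem:size} together with a basis of $\M|V$.

\subsection{Finding Tame Queries}

For a flat $H$ of $\M_\ell$, let $\Phi(H)=\sum_Gk_G(1+L^{-1}\log k_G)$, summed over its components. By \eqref{eq:flat}, $\Phi$ is monotone and takes values in $[0,2\ell]$.

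\begin{lemma}\label{lem:tame}
Let $H\subseteq H^+$ be flats of $\M_\ell$, and let $I\subseteq H^+\setminus H$ be independent in $\M_\ell/H$. If $|I|>\delta^2(\Phi(H^+)-\Phi(H))$, then $(e,H,H^+)$ is tame for some $e\in I$.
\end{lemma}

\begin{proof}
A component $F$ of $H^+$ contributes at least
\[
\Delta_F=\Big(k_F-\sum_Gk_G\Big)+\frac1L\sum_Gk_G\log\frac{k_F}{k_G}\ \ge0
\]
to $\Phi(H^+)-\Phi(H)$, where $G$ ranges over the components of $H$ inside $F$. Choose $F$ with $\rho:=|I\cap F|>\delta^2\Delta_F$. Each $G\in\G$ has $k_G\le k_F/2$. Hence $\beta_0\le2L\Delta_F$, and $\xi\beta_0\le\rho/4$. We count the elements of $I\cap F$ that fail each condition.

Suppose (T1) fails at a node $A$. By \eqref{eq:room}, $|I\cap A|$ is at most $\xi/(1-\xi)$ times the total capacity of $\G$ inside $A$. Summing over the maximal such nodes, at most $\xi\beta_0/(1-\xi)\le\rho/3$ elements fail (T1).

The elements failing (T2) lie in a single ancestor of $G_0$ of capacity less than $k_{G_0}+\xi\beta_0$. By \eqref{eq:room}, there are at most $\rho/4$ of them.

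For (T3), call $G\in\G$ \emph{large} if $\log(k_F/k_G)\le L^{3/4}$. Fix $e$, and list the capacities $c_1,c_2,\dots$ of the large nodes in increasing order of $e\vee G$. Their contribution to (T3) is at most
\[
\sum_j\frac{c_j}{c_1+\dots+c_j}\le1+\log\frac{k_F}{c_1}\le1+L^{3/4}.
\]
The other members of $\G$ have total capacity at most $L^{1/4}\Delta_F$. For each such $G$, ordering the elements $e$ by $e\vee G$ and using \eqref{eq:room} gives
\[
\sum_{e\in I\cap F}\Big(\frac{k_G}{k_{e\vee G}}\Big)^{1+\delta}\le\sum_{j\ge1}\Big(\frac{k_G}{k_G+j}\Big)^{1+\delta}\le\frac{k_G}\delta .
\]
So their contribution to (T3), averaged over $I\cap F$, is at most $L^{1/4}/\delta^3=L^{3/4}$. By Markov's inequality, at most $\rho/4$ elements fail (T3). Since $1/3+1/4+1/4<1$, some element satisfies all three conditions.
\end{proof}

\subsection{The Approximation Factor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
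The size and running time follow from Lemma~\ref{lem:size}. Let $\V$ be the union of the data sets and $\U$ the union of their coresets. Assume $\OPT(\V)>0$, so that $\U$ spans $\M$.

For every height function $w$ and every flat $H$ of $\M_\ell$,
\begin{equation}\label{eq:plain}
\max_{\V\setminus H}w\le\Lambda\max_{\U\setminus H}w,
\end{equation}
where an empty maximum is $0$. Otherwise the plain query at a maximizer of the left side would be violated.

This implies $\phi(\U)>0$. If not, extend a basis of $\U$ in the support matroid of $\nu$ to a basis $W\subseteq\V$, and take $e\in W\setminus\U$. The height function $f\mapsto\nu(W-e+f)$ vanishes on $\U$ but not at $e$, contradicting \eqref{eq:plain} for $H=\emptyset$.

Apply Lemma~\ref{lem:dual} to $\M_r$ and $\U$ to get $w$. Let $a_1\ge\dots\ge a_r$ and $b_1\ge\dots\ge b_r$ be the weights of greedy bases of $\V$ and $\U$ in $\M_r$. Put $T_a=\sum_{i>\ell}a_i$ and $T_b=\sum_{i>\ell}b_i$. Write $\V_t$ and $\U_t$ for the elements of weight greater than $t$. Their ranks in $\M_r$ are $|\{i:a_i>t\}|$ and $|\{i:b_i>t\}|$.

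\emph{The $\ell$ largest weights.} Let $H_t$ be the closure of $\U_t$ in $\M_\ell$. By \eqref{eq:plain}, $\V_{\alpha t}\subseteq H_{t/\Lambda}$, and $w\le\Lambda t$ on $\V\setminus H_t$. So for $e\in\V_{\alpha t}\setminus H_t$, the triple $(e,H_t,H_{t/\Lambda})$ cannot be tame: the function $w/w(e)$ would witness a violation. Lemma~\ref{lem:tame} now bounds the rank of $\V_{\alpha t}\setminus H_t$ in $\M_\ell/H_t$, and gives
\[
|\{i\le\ell:b_i\le t<a_i/\alpha\}|\le\delta^2\big(\Phi(H_{t/\Lambda})-\Phi(H_t)\big).
\]
Integrate against $dt/t$ over $t>0$. Since $\Phi(H_t)$ is monotone with values in $[0,2\ell]$,
\begin{equation}\label{eq:head}
\prod_{i\le\ell:\ a_i>\alpha b_i}\frac{a_i}{\alpha b_i}\le\Lambda^{2\delta^2\ell}\le\omega^\ell .
\end{equation}

\emph{The remaining weights.} Work in $\M_r$, and let $H$ be the closure of $\U_{t/\alpha}\cup\V_{2t/\eta}$. For $e\in\V_t$, the triple $(e,H,[n])$ cannot be a sparse query, since $2/\eta\le\Lambda$ and it would be violated. So $\V_t$ is covered by the maximal nodes $A$ with $\rk(H\cap A)>\eta k_A$. These nodes are disjoint, and none is properly contained in a component of $H$. By \eqref{eq:flat},
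\[
\eta\rk(\V_t)\le\rk(H)\le\rk(\U_{t/\alpha})+\rk(\V_{2t/\eta}).
\]
Integrating against $dt$ over $0<t<a_\ell$ gives $\eta T_a\le2\ell a_\ell+\alpha T_b+\eta T_a/2$. Hence
\begin{equation}\label{eq:tail}
\max\{a_i,T_a/\ell\}\le(6/\eta)\max\{a_i,\alpha T_b/\ell\}\qquad(i\le\ell).
\end{equation}

\emph{Combining the bounds.} Expanding by the number of indices that are at most $\ell$ gives
\[
\sym_\ell(a)\le\sum_{j=0}^\ell\binom\ell j a_1\cdots a_j\frac{T_a^{\ell-j}}{(\ell-j)!}\le(2\ee)^\ell\prod_{i\le\ell}\max\{a_i,T_a/\ell\}.
\]
Next, distribute $b_{\ell+1},\dots,b_r$ among $\ell$ bins, always using a lightest bin. Each bin receives at least $T_b/\ell-b_\ell$. Add $b_i$ to bin $i$ for $i\le\ell$. The product of the bin sums is at most $\sym_\ell(b)$, so
\[
\sym_\ell(b)\ge\prod_{i\le\ell}\max\{b_i,T_b/\ell\}.
\]
With \eqref{eq:head} and \eqref{eq:tail}, this gives $\sym_\ell(a)\le(\omega\ell)^\ell\sym_\ell(b)$. The sorted weights of every basis in $\V$ are dominated by $a$. Letting $\zeta$ decrease in Lemma~\ref{lem:dual}, we obtain the factor $(\omega\ell)^\ell$ for the constraint $\M_r$.

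Finally, let $S\subseteq\V$ be an optimal basis of $\M$. A uniformly random $r$-subset of $S$ has expected value $\phi(S)\binom r\ell/\binom k\ell\ge(r/(\ee k))^\ell\phi(S)$. Every basis of $\M_r$ in $\U$ extends to a basis of $\M$ in $\U$, and $\phi$ is monotone. So the factor for $\M$ is at most $(\omega k\ell/r)^\ell$.
\end{proof}

\section{Strongly Rayleigh Objectives}

Tensor products are not available here, so we use only the clusters.

\begin{proof}[Proof of Theorem~\ref{thm:SR}]
Assume $\nu\not\equiv0$. For $y>0$ and every height function $w$,
\begin{equation}\label{eq:hyp}
w(e)\le\frac{\partial_eg(y)}{g(y)}\sum_fy_fw(f).
\end{equation}
Indeed, $g$ is multiaffine, so $y-t\one_e$ stays in the hyperbolicity cone of $g$ for $0\le t<g(y)/\partial_eg(y)$. The polarization of $g$ is nonnegative on the closure of this cone \cite{Gar}. Hence each linear form $\sum_fy_f\nu(T+f)$ is nonnegative on the cone, which gives \eqref{eq:hyp}.

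Let $s=\ell^3$. Run the greedy process of Lemma~\ref{lem:size} once for sparse queries, and once for all triples $(e,H,[n])$ with $H$ a flat of $\M_\ell$ and $e\notin H$. Take the union and add a basis of $\M|V$.

In either run, there are no $\alpha$ added elements $e_1,\dots,e_\alpha$ that all lie outside each of their flats $H_1,\dots,H_\alpha$. Suppose there were, list them in order of addition, and put
\[
y^{(i)}=\varepsilon\one+(\alpha\Lambda)^{-1}\one_{\{e_1,\dots,e_\alpha\}}+\one_{\{e_1,\dots,e_i\}}.
\]
For small $\varepsilon>0$, the height function $w_i$ of $e_i$ satisfies $\sum_fy^{(i-1)}_fw_i(f)\le3$. By \eqref{eq:hyp}, $g(y^{(i)})\ge\frac43g(y^{(i-1)})$. Since $y^{(\alpha)}\le(1+\alpha\Lambda)y^{(0)}$, we get $(4/3)^\alpha\le(1+\alpha\Lambda)^\ell$, which is false.

Now suppose the added set $X$ has a random partition into at most $D$ clusters, in which the cluster of each element avoids its flat with probability at least $p$. Taking expectations gives $p|X|\le\alpha D$. For sparse queries this gives $|X|\le8\alpha Jr$, as before.

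For the second run, use the random coloring of Step 2 with exactly $k_A$ colors at each node $A$ of $\M_\ell$. The clusters are the color classes, so $D=\ell$. In the notation of Lemma~\ref{lem:rep},
\[
p\ge\prod_i(1-c_i/k_{A_i})\ge\prod_im_{i-1}/m_i\ge1/\ell .
\]
Thus $|X|\le\alpha\ell^2$, and the size bound follows.

The second run gives \eqref{eq:plain} with $\alpha$ in place of $\Lambda$. Taking $H=H_{b_i}$ shows that $a_i\le\alpha b_i$ for all $i\le\ell$. Use this in place of \eqref{eq:head}. The rest of the proof of Theorem~\ref{thm:main} then gives the factor $O(\alpha k/(\eta r))^\ell$.
\end{proof}

\section{Lower Bounds}

\subsection{The Trade-off for Partition Matroids}

As in \cite{IMOR}, a random rotation hides one useful vector in each data set. We also hide the part that contains it, among decoy parts shared by all data sets.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
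By working in a subspace, assume $d=\ell\le k$. The matroid has $k$ parts of capacity one. Let $c$ have size $k+t$ and a finite factor. We may assume $c$ is measurable: rounding all input vectors to a fine grid ensures this, and changes the determinants below by arbitrarily small amounts. Put
\[
L=\log d,\qquad m=\lceil d/L\rceil,\qquad\pi=\min\{1,tL/(km)\},\qquad h=\lceil tL/(km)\rceil .
\]
Thus $t/(\pi hm)\le k/L$. If $\pi<1$, then $h=1$ and $k>d$.

Choose $dh$ orthonormal bases of $\R^m$ such that vectors from different bases have squared inner product at most $\mu=\Theta(L^2/d)$. Random bases have this property, since $h\le\poly(d)$. Group them into lists $Y_1,\dots,Y_d$ of $h$ bases each, and let $Y_0=\{0\}$.

The ground set consists of $k+1$ blocks of labels, each with enough labels in every part. Given a block, a linear isometry $R:\R^m\to\R^d$ and a map $\sigma:[k]\to\{0,\dots,d\}$, let $V(R,\sigma)$ be the data set in that block with the vectors $RY_{\sigma(j)}$ in part $j$. If $k>d$, then $c(V(R,\sigma))$ meets every part. Otherwise, add a data set that meets exactly the other parts and has one vector in each, together spanning $\R^d$. The optimum is then positive, but the coresets contain no basis.

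\emph{The random instance.} Independently for each $j$, let $\sigma(j)$ be uniform in $[d]$ with probability $\pi$, and $0$ otherwise. Choose $b\in[d]$ and $z\in Y_b$ uniformly, and a uniformly random orthonormal basis $f_1,\dots,f_d$ of $\R^d$. For $i\ge m$, let $R_i$ map $z$ to $f_i$, and a fixed orthonormal basis of $z^\perp$ to $f_1,\dots,f_{m-1}$. Each $R_i$ is a uniform isometry, independent of $(\sigma,b,z)$.

Fix disjoint sets $I_1,\dots,I_d\subseteq[k]$ of size $\lfloor k/d\rfloor$. For $i\ge m$ and $j\in I_i$, let $V^j=V(R_i,\sigma^j)$, where $\sigma^j$ is $\sigma$ with its $j$th entry reset to $b$. Assign the first $k$ blocks to the indices $j$ by a random permutation. Call $j$ \emph{lucky} if $c(V^j)$ contains the vector $R_iz=f_i$ of part $j$.

Let $V=V(R,\sigma)$, with a uniform isometry and a uniform block among the first $k$. Then $V^j$ is distributed as $V$ conditioned on $\sigma(j)\ne0$. Given $V^j$, the vector $R_iz$ is uniform among the $hm$ vectors of part $j$. Writing $P_j$ for this part, the expected number of lucky indices is at most
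\[
\frac1{\pi hm}\,\E\sum_{j:\sigma(j)\ne0}|c(V)\cap P_j|\le\frac{t+\pi k}{\pi hm}\le\frac{2k}L .
\]
The first inequality holds because $c(V)$ meets each part with $\sigma(j)=0$. The quantity
\[
\Theta=|\{j:\sigma(j)=b\}|+\mu\,|\{j:\sigma(j)\ne0\}|
\]
has expectation at most $2\pi k\mu$. By Markov's inequality, we can fix an outcome with at most $6k/L$ lucky indices and $\Theta\le6\pi k\mu$.

Call $i\ge m$ \emph{good} if at least half of $I_i$ is unlucky. The number of good $i$ is $d'=(1-O(1/L))d$. The final instance consists of the sets $V^j$ with $j\in I_i$ unlucky and $i$ good, and one more data set in the last block. That data set has, in every part, all vectors $f_i$ with $i$ not good.

\emph{Comparing the optima.} Using the parts in $I_i$ for $f_i$, a basis can contain at least $k/(4d)$ copies of each $f_i$. So the optimum is at least $(k/(4d))^d$.

Consider a coreset vector in part $j$, and its squared projection on the span of the good directions. This is at most $1$ if $\sigma(j)=b$, and at most $\mu$ otherwise. It is zero if $\sigma(j)=0$, because then $h=1$ and the vector $R_iz$ was discarded. So the matrix of any basis in the coresets has trace at most $\Theta$ on the good directions, and at most $k$ on the others. By Hadamard's inequality and AM--GM, its determinant is at most
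\[
\Big(\frac{6\pi k\mu}{d'}\Big)^{d'}\Big(\frac k{d-d'}\Big)^{d-d'}\le\Big(\frac{2k}d\Big)^d(6\pi\mu)^{d'}.
\]
The factor is therefore at least $8^{-d}(6\pi\mu)^{-d'}$. Since $1/(\pi\mu)=\Omega(d\max\{1,kd/t\}/L^4)$, the theorem follows.
\end{proof}

\subsection{Binary Matroids}

We use the set system of Frankl and Wilson \cite{FW}, represented over two fields as in Alon's work on Shannon capacity \cite{Alon}.

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Let $q$ be the largest power of two with $D:=q^{3q}\le\ell/2$. Let $V$ be the family of subsets of $[q^3]$ of size $q^2-1$. Then $|V|\ge q^{q^2-1}=\ell^{\Omega(\log\ell/\log\log\ell)}$. For $x,y\in V$ put
\[
A_{xy}=\prod_{j=1}^{q-1}\big(|x\cap y|-jq+1\big)\in\R,\qquad B_{xy}=\binom{|x\cap y|}{q-1}\in\mathbb F_2 .
\]
By Lucas' theorem, $B_{xy}\ne0$ exactly when $|x\cap y|\equiv-1\pmod q$. Hence $A_{xy}$ and $B_{xy}$ are both nonzero exactly when $x=y$.

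Both matrices are combinations of the rank-one matrices $\one[I\subseteq x]\one[I\subseteq y]$ with $|I|<q$, so they have rank at most $D$. Write $A_{xy}=\langle a_x,v_y\rangle$ and $B_{xy}=\langle b_x,u_y\rangle$ in dimension $D$.

We take input vectors in $\R^D\oplus\R^{D-1}$ and represent the matroid in $\mathbb F_2^D\oplus\mathbb F_2^{D-1}$. The element $y\in V$ has input vector $(v_y,0)$ and matroid vector $(u_y,0)$. For each $x$, choose bases $p_1,\dots,p_{D-1}$ of $a_x^\perp$ and $p'_1,\dots,p'_{D-1}$ of $b_x^\perp$. Add to the ground set a set $V_x$ with two elements for each $i<D$. One has input vector $(p_i,0)$ and matroid vector $(0,\one_i)$. The other has input vector $(0,\one_i)$ and matroid vector $(p'_i,0)$.

A basis in $V\cup V_x$ with positive determinant must span the second summand in both spaces. It therefore consists of all of $V_x$ and one $y\in V$. This set is a basis exactly when $B_{xy}\ne0$, and it has positive determinant exactly when $A_{xy}\ne0$. So $y=x$ is the only choice, and a finite factor forces $x\in c(V)$. As $x$ was arbitrary, $c(V)=V$.

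To reach rank $k$, add $k-(2D-1)$ coloops, and include them in every $V_x$. Give $\ell-(2D-1)$ of them new coordinate vectors, and give the others the zero vector.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Alon} N. Alon. The Shannon capacity of a union. \emph{Combinatorica} 18, 1998.
\bibitem{AOV} N. Anari, S. Oveis Gharan, C. Vinzant. Log-concave polynomials, I: entropy and a deterministic approximation algorithm for counting bases of matroids. \emph{Duke Math. J.} 170, 2021.
\bibitem{AV} N. Anari, T.-D. Vuong. From sampling to optimization on discrete domains with applications to determinant maximization. COLT 2022.
\bibitem{BLSX} N. Bansal, W. Li, M. Singh, Y. Xu. Iterative rounding for determinant maximization and real stable polynomials. arXiv:2612.11506.
\bibitem{BBL} J. Borcea, P. Br\"and\'en, T. Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.} 22, 2009.
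\bibitem{BH} P. Br\"and\'en, J. Huh. Lorentzian polynomials. \emph{Ann. of Math.} 192, 2020.
\bibitem{CMP} M. Cohen, C. Musco, J. Pachocki. Online row sampling. APPROX 2016.
\bibitem{FW} P. Frankl, R. Wilson. Intersection theorems with geometric consequences. \emph{Combinatorica} 1, 1981.
\bibitem{Gar} L. G\aa rding. An inequality for hyperbolic polynomials. \emph{J. Math. Mech.} 8, 1959.
\bibitem{HKKT} C.-C. Huang, N. Kakimura, Y. Kobayashi, T. Terao. Polynomial kernels with reachability for weighted $d$-matroid intersection. arXiv:2603.17345.
\bibitem{IMMM} P. Indyk, S. Mahabadi, M. Mahdian, V. Mirrokni. Composable core-sets for diversity and coverage maximization. PODS 2014.
\bibitem{IMOR} P. Indyk, S. Mahabadi, S. Oveis Gharan, A. Rezaei. Composable core-sets for determinant maximization problems via spectral spanners. SODA 2020.
\bibitem{KW} S. Kratsch, M. Wahlstr\"om. Representative sets and irrelevant vertices: new tools for kernelization. \emph{J. ACM} 67, 2020.
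\bibitem{Lad} A. Laddha. An $e^{2d}$-approximation algorithm for determinant maximization under matroid constraints. arXiv:2612.36209.
\bibitem{Lov} L. Lov\'asz. Flats in matroids and geometric graphs. In \emph{Combinatorial Surveys}, 1977.
\bibitem{MNST} V. Madan, A. Nikolov, M. Singh, U. Tantipongpipat. Maximizing determinants under matroid constraints. FOCS 2020.
\bibitem{MIOR} S. Mahabadi, P. Indyk, S. Oveis Gharan, A. Rezaei. Composable core-sets for determinant maximization: a simple near-optimal algorithm. ICML 2019.
\bibitem{MV} S. Mahabadi, T.-D. Vuong. Composable coresets for constrained determinant maximization and beyond. arXiv:2211.00289.
\end{thebibliography}

\end{document}
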